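# How Many Relays Are Needed to Decouple a Large Wireless Network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-hop fading networks in which $M$ source–destination pairs share $K$ noncooperating single-antenna relays. Morgenshtern and Bölcskei showed that two matched-filtering protocols give every pair a nonvanishing rate once $K$ is of order $M^3$ and $M^2$, respectively. Their upper bounds concern those two protocols. We bound the capacity of the network itself, allowing arbitrary codes, arbitrary block processing at the relays, and complete channel knowledge at the destinations. If each relay knows all of its backward channels and $B$ of its forward channels, the capacity per pair equals $\frac12\ln(1+KB/M^3)$ up to an additive constant, for every coherence time. A second converse covers the regime where this constant dominates. For $B=M$ and fixed coherence time, the capacity per pair tends to zero if and only if $K=o(M^2)$, and it has order $\sqrt K/M$ for $M^{4/3}\ln^2M\le K\le M^2$. For smaller $B$ the same holds with $KB/M$ in place of $K$, provided the first-hop path loss does not depend on the relay.

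## I. Introduction

The capacity of a relay network with several source–destination pairs is known in few cases, and much of our understanding comes from scaling laws. For two-hop fading networks, Bölcskei *et al.* [2] and Dana and Hassibi [3] showed that relays can separate concurrent transmissions by matched filtering. Each relay needs only local channel state information (CSI), that is, knowledge of channels that end or begin at its own antenna.

Morgenshtern and Bölcskei [1] determined how many relays this takes. Under their protocol P1, a relay knows one backward and one forward channel, and the rate per pair stays away from zero once $K$ has order $M^3$. Under P2, a relay knows all its channels, and order $M^2$ suffices. The network is then said to *decouple*.

The upper bounds in [1, Theorems 3 and 4] hold for these two protocols with Gaussian inputs. They leave open whether coding, nonlinear relaying, or scheduling could do much better, and the cut-set bound does not exclude decoupling with $K$ of order $M$. This paper proves upper bounds that hold for every protocol.

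### A. Contributions and Relation to Previous Work

Let each relay know $B$ forward channels, and put $N=KB/M$. Thus $B=1$ includes P1 and $B=M$ includes P2. The contributions are the following.

- For every $B$, every coherence time, and all bounded path losses, the capacity per pair is $\frac12\ln(1+N/M^2)$ up to an additive constant (Theorem 1). Hence P1 and P2 are within a constant of the best protocols that use the same CSI.

- For $N\le M^2$, the capacity per pair is at most of order $\sqrt N/M$, plus a term that vanishes as $M\to\infty$ for fixed coherence time (Theorem 2). The order $\sqrt N/M$ is achievable. The exponents $2$ and $3$ found in [1] are therefore properties of the network. For $B<M$, this upper bound assumes that the first-hop path loss does not depend on the relay.

The lower bounds are included for completeness. They combine the protocols of [1]–[3] with time sharing, and the sum rate $\sqrt K$ for $B=M$ is due to [3]. The upper bounds are the new part.

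Later work on this network mostly changes the CSI assumptions. Cui *et al.* [4] use index-valued feedback and obtain a logarithmic sum rate, which they prove optimal under independent encoding and decoding on each hop. Interference neutralization [5], its versions that pair channel realizations across hops [6], [7], and aligned network diagonalization [8] use global CSI at the relays. We know of no earlier converse that improves the order of the cut-set bound for unrestricted relays with local CSI.

Several ideas in the proofs come from elsewhere. Removing correlations by revealing a small amount of side information is the principle of the pinning lemma [9], [10] and of its Gaussian version [11], [12]. Our sampling estimates are instances of Maurey's empirical method [13]. Talagrand's transportation inequality [14] was used in converses for interference channels by Polyanskiy and Wu [15].

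### B. Notation

Logarithms are natural and rates are in nats. The symbol $\circ$ denotes the entrywise product, and $x(\tau)$ is the $\tau$th entry of $\mathbf x$. A standard Gaussian vector has distribution $\mathcal{CN}(0,\mathbf I)$. We write $\mathrm{mmse}(\mathbf x|U)=\mathbb E\|\mathbf x-\mathbb E[\mathbf x|U]\|^2$. The letter $c$ denotes a positive constant, possibly different at each occurrence, that depends only on the path-loss bounds of Section II. The relation $f\asymp g$ means $g/c\le f\le cg$.

### C. Organization of the Paper

Section II describes the model. Section III states the results and proves the lower bounds and Theorem 1. Section IV proves the upper bounds in Theorem 2, and Section V concludes. Appendices A and B collect auxiliary inequalities, and Appendix C proves a truncation lemma.

## II. Channel and Signal Model

### A. General Assumptions

We use the network of [1], with $M\ge2$. There are no direct links, and the relays do not hear one another. Each hop occupies $n$ channel uses, divided into *blocks* of length $T$, the coherence time. The $i$th block of $\mathbf x\in\mathbb C^n$ is $\mathbf x[i]\in\mathbb C^T$. Fading coefficients are constant within a block and are independent $\mathcal{CN}(0,1)$ variables across blocks and links.

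### B. Input–Output Relations

Relay $k$ and destination $m$ receive

$$\mathbf r_k=\sum_{m=1}^M\sqrt{E_{k,m}}\,\mathbf h_{k,m}\circ\mathbf s_m+\mathbf z_k,\tag{1}$$

$$\mathbf y_m=\sum_{k=1}^K\mathbf b_{m,k}\circ\mathbf t_k+\mathbf w_m,\qquad \mathbf b_{m,k}=\sqrt{P_{m,k}}\,\mathbf f_{m,k}.\tag{2}$$

Here $\mathbf h_{k,m}$ and $\mathbf f_{m,k}$ are the fading vectors, and $\mathbf z_k,\mathbf w_m$ are independent standard Gaussian vectors. The deterministic path losses satisfy $0<\underline E\le E_{k,m}\le\overline E$ and $0<\underline P\le P_{m,k}\le\overline P$. The noise variance and the total relay power of [1] have been absorbed into these numbers.

Let $O_k=((\mathbf h_{k,m})_m,\mathbf r_k)$ be the first-hop observation of relay $k$, and let $F_k=(\mathbf f_{m,k})_m$. Write $\theta_k=((\mathbf h_{k,m})_m,F_k)$ and $\Theta=(\theta_k)_k$.

Relay $k$ knows $\mathbf f_{m,k}$ for $m$ in a fixed set $\mathcal B_k$ of size $B\ge1$. We assume that each set $\mathcal K_m=\{k:m\in\mathcal B_k\}$ has the same size, which is then $N=KB/M$. In particular, $K\le MN$.

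### C. Protocols and Capacity

The messages $W_1,\dots,W_M$ are independent and uniform on finite sets. We write $W$ for all of them and $W_{-m}$ for all but $W_m$. A *protocol* consists of:

- codewords $\mathbf s_m$, depending on $W_m$ only, with $\mathbb E\|\mathbf s_m\|^2\le n/M$;
- relay signals $\mathbf t_k$, which are arbitrary measurable functions of $O_k$ and $(\mathbf f_{m,k})_{m\in\mathcal B_k}$, with $\mathbb E\|\mathbf t_k\|^2\le n/K$;
- decoders that estimate $W_m$ from $(\mathbf y_m,\Theta)$.

A relay may thus use its entire received sequence and its future forward channels.

The rate per pair is $\frac1{2nM}\sum_mH(W_m)$. The capacity $C$ is the supremum of rates achievable with vanishing error probability as $n\to\infty$. We write $C_0\le C$ for the capacity when decoder $m$ sees only $\mathbf y_m$, as in [1, Theorems 3 and 4].

If every decoder errs with probability at most $\delta$, Fano's inequality gives

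$$(1-\delta)\sum_mH(W_m)\le\mathcal I+M,\qquad \mathcal I=\sum_mI(W_m;\mathbf y_m,\Theta).\tag{3}$$

For $C_0$, the same holds with $\Theta$ omitted.

## III. Ergodic Capacity of the Network

### A. Main Results

**Theorem 1 (Capacity up to a constant).** *For all $M,K,B$, and $T$,*

$$\frac12\ln\Big(1+\frac N{M^2}\Big)-c\le C_0\le C\le\frac12\ln\Big(1+\frac N{M^2}\Big)+c.\tag{4}$$

The upper bounds in the next theorem use the following hypothesis. It imposes no restriction when the relays know all their channels.

**(H)** *Either $B=M$, or $E_{k,m}$ does not depend on $k$.*

**Theorem 2 (Subcritical regime).** *Let $N\le M^2$. Then $C_0\ge\sqrt N/(cM)$. If (H) holds, then*

$$C_0\le c\left(\frac{\sqrt N}{M}+\sqrt{\frac{T\ln^3M}{M}}\right),\tag{5}$$

$$C\le c\left(\frac{\sqrt N}{M}+\sqrt{\frac{T\ln^3M}{M}}+\frac{\ln M}{M^{1/3}}\right).\tag{6}$$

The two theorems and the bound (7) below give the following.

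**Corollary 1.** *Assume (H).*

1. *If $M\to\infty$ and $T=o(M/\ln^3M)$, then $C\to0$ if and only if $N/M^2\to0$.*
2. *If $N\ge TM\ln^3M$, then $C_0\asymp\ln(1+\sqrt N/M)$. If also $N\ge M^{4/3}\ln^2M$, then $C\asymp\ln(1+\sqrt N/M)$.*

The critical value $N=M^2$ corresponds to $K=M^2$ for $B=M$ and to $K=M^3$ for $B=1$.

### B. Lower Bounds

Fix an integer $q\in[1,M]$ and divide each hop into $M$ equal frames. In frame $i$, only the pairs in $\mathcal A=\{i+1,\dots,i+q\}$ (modulo $M$) are active. They send independent $\mathcal{CN}(0,1/q)$ symbols. Relay $k$ sends, symbol by symbol,

$$t_k=\alpha\,r_k\sum_{j\in\mathcal A\cap\mathcal B_k}f_{j,k}^*h_{k,j}^*,\qquad \alpha^{-2}=Nq(1+2\overline E).$$

Since $\mathbb E|h_{k,j}r_k|^2\le1+2\overline E$, we have $\mathbb E|t_k|^2\le|\mathcal A\cap\mathcal B_k|/(Nq)$. This bound averages to $1/K$ over the frames and sums to $1$ over $k$.

Let $m\in\mathcal A$. Given the source symbols, the terms $b_{m,k}t_k$ are independent. Their conditional means are $\alpha\sqrt{P_{m,k}E_{k,m}}\,s_m$ for $k\in\mathcal K_m$ and zero otherwise. Also, $\mathbb E|b_{m,k}t_k|^2\le2\overline P\,\mathbb E|t_k|^2$. Hence $y_m=gs_m+e$, where $g\ge\alpha N\sqrt{\underline P\,\underline E}$ is deterministic, $e$ is uncorrelated with $s_m$, and $\mathbb E|e|^2\le1+2\overline P$.

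For a Gaussian input, uncorrelated noise is no worse than independent Gaussian noise of the same variance [17]. The induced channel is memoryless across blocks, so random coding yields

$$C_0\ge\frac q{2M}\ln\Big(1+\frac{c_0N}{q^2}\Big),\qquad c_0=\frac{\underline E\,\underline P}{(1+2\overline E)(1+2\overline P)}.\tag{7}$$

Taking $q=M$ gives the lower bound in Theorem 1. Taking $q=\lceil\sqrt N\rceil$ gives the one in Theorem 2.

### C. The Coherent Part of the Received Signal

Call a random variable $Q$ *admissible* if it is generated from $W$ using randomness independent of all fading and noise in the network. Given such a $Q$, call a family $(\mathbf u_k)$ of vectors in $\mathbb C^n$ *local* if:

- $\mathbf u_k$ is a function of $O_k$, $F_k$, $Q$, and independent randomness private to relay $k$;
- this function is unchanged when $\mathbf f_{m,k}$ is replaced by $-\mathbf f_{m,k}$, for any $m\notin\mathcal B_k$;
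- $\sum_k\mathbb E\|\mathbf u_k\|^2\le n$.

The relay signals of any protocol form a local family, with $Q$ constant. For every local family, the pairs $(\theta_k,\mathbf u_k)$ are independent given $(W,Q)$.

The next lemma estimates the conditional mean of the received signal from a few simulated relay observations.

**Lemma 1.** *Let $(\mathbf u_k)$ be local, let $\boldsymbol\mu_m=\mathbb E[\sum_k\mathbf b_{m,k}\circ\mathbf u_k\,|\,W,Q]$, and let $L\ge1$ be an integer. There are random variables $U_m$, generated from $W$ with fresh randomness, and functions $\hat{\boldsymbol\mu}_m$ of $(Q,U_m)$, such that*

$$\sum_m\mathbb E\|\boldsymbol\mu_m-\hat{\boldsymbol\mu}_m\|^2\le\frac{\overline PNn}{L},\qquad I(W_m;U_m|W_{-m})\le\frac{\overline ELn}{M}.$$

*Under (H), they can be chosen so that also $I(W;U_1,\dots,U_M)\le\overline ELn$.*

*Proof.* Put $\boldsymbol\psi_{m,k}(O_k,Q)=\mathbb E[\mathbf f_{m,k}\circ\mathbf u_k\,|\,O_k,Q]$. Further conditioning on $W$ does not change this vector, and sign invariance makes it zero for $k\notin\mathcal K_m$. For each $\tau$, the variables $f_{1,k}(\tau),\dots,f_{M,k}(\tau)$ are orthonormal given $(O_k,Q)$. Bessel's inequality therefore gives

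$$\sum_m\mathbb E\|\boldsymbol\psi_{m,k}\|^2\le\mathbb E\|\mathbf u_k\|^2.\tag{8}$$

Independently for $l=1,\dots,L$, draw $k_l$ uniformly from $\mathcal K_m$, and draw $O'_l$ from the conditional law of $O_{k_l}$ given $W$. Set $U_m=(k_l,O'_l)_l$ and

$$\hat{\boldsymbol\mu}_m=\frac NL\sum_{l=1}^L\sqrt{P_{m,k_l}}\,\boldsymbol\psi_{m,k_l}(O'_l,Q).$$

Given $(W,Q)$, this is an average of $L$ independent unbiased estimates of $\boldsymbol\mu_m$. Its mean squared error is at most $(\overline PN/L)\sum_k\mathbb E\|\boldsymbol\psi_{m,k}\|^2$. Summing over $m$ and using (8) proves the first claim.

By (1) and the Gaussian channel bound (A3), we have $I(W_m;O_k|W_{-m})\le\overline En/M$ and $I(W;O_k)\le\overline En$. The second claim now follows from (A2).

If $B=M$, use the same $U_m$ for all $m$. If $E_{k,m}$ does not depend on $k$, the conditional law of $O_k$ does not depend on $k$ either. In that case use the same $O'_l$ for all $m$, and draw the indices independently. Either way only $L$ observations occur, which proves the last claim. ∎

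### D. Proof of the Upper Bound in Theorem 1

A relay could save its power for rare, very strong fades. We first show that this gains little. Put $\kappa=5\ln(KM)$. Call a block *good for relay $k$* if its fading coefficients satisfy

$$\max_m|f_{m,k}|^2\le\kappa,\qquad\sum_m|f_{m,k}|^2\le2M+2\kappa.\tag{9}$$

Let $\mathbf t'_k$ equal $\mathbf t_k$ on good blocks and zero elsewhere. Since (9) involves only moduli, $(\mathbf t'_k)$ is local. Let $\mathbf y'_m=\sum_k\mathbf b_{m,k}\circ\mathbf t'_k+\mathbf w'_m$, where the noise has variance $1/2$, and put $\mathcal I'=\sum_mI(W_m;\mathbf y'_m,\Theta)$.

**Lemma 2.** $\mathcal I\le\mathcal I'+2n\sqrt{\overline P}$.

*Proof.* See Appendix C. ∎

Apply Lemma 1 to $(\mathbf t'_k)$, with $Q$ constant and $L=M$. Write $\mathbf x_m=\sum_k\mathbf b_{m,k}\circ\mathbf t'_k$. Revealing $W_{-m}$ and $U_m$ to destination $m$ and using (A3), we obtain

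$$I(W_m;\mathbf y'_m,\Theta)\le\overline En+n\ln\Big(1+\frac2n\mathbb E\|\mathbf x_m-\hat{\boldsymbol\mu}_m\|^2\Big).$$

Given $W$, the summands of $\mathbf x_m$ and the estimate $\hat{\boldsymbol\mu}_m$ are independent. Thus (9) and Lemma 1 give

$$\sum_m\mathbb E\|\mathbf x_m-\hat{\boldsymbol\mu}_m\|^2\le\overline Pn\,(2M+2\kappa+N/M).$$

Since $K\le MN$, we have $\kappa/M\le c(1+N/M^2)$. Jensen's inequality and Lemma 2 now yield

$$\mathcal I\le nM\big[\ln(1+N/M^2)+c\big].\tag{10}$$

Together with (3), this proves Theorem 1. ∎

*Discussion.* The bound (10) also holds for $T=n$, that is, for quasi-static fading. By (3), a protocol with rate $R$ and error probability at most $\delta$, outages included, satisfies $(1-\delta)R\le\frac12\ln(1+N/M^2)+c$. The same tradeoff between rate and number of relays therefore limits the nonfading links, or "crystallization," of [1].

## IV. The Subcritical Regime

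The constant in (10) comes mainly from the fluctuation of the received signal about its conditional mean. To prove Theorem 2, we must show that this fluctuation tells a destination little about its own message. The argument has three parts.

i. When the fading is unknown, all $M$ received signals can be approximately simulated from one common random variable that carries little information about $W$.

ii. Since the messages are independent, the $M$ destinations must share that information.

iii. After suitable side information is revealed and a predictable part is subtracted from each relay signal, knowledge of the fading adds little.

### A. Destinations Without CSI

**Proposition 1.** *Assume (H) and $T\kappa^3\le M$. Let $Q$ be admissible and $(\mathbf u_k)$ local. Put $\mathbf x_m=\sum_k\mathbf b_{m,k}\circ\mathbf u_k$, and let $\mathbf w\sim\mathcal{CN}(0,\mathbf I/4)$ be independent noise. Then*

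$$\sum_mI(W_m;Q,\mathbf x_m+\mathbf w)\le I(W;Q)+cn\big(\sqrt N+\sqrt{TM\kappa^3}\big).$$

*Proof.* Put $S=(W,Q)$. For random vectors $\mathbf x,\mathbf x'$, let $d(\mathbf x,\mathbf x')^2$ be the infimum of $\mathbb E\|\mathbf x-\mathbf x'\|^2$ over all couplings of their conditional laws given $S$. This conditional Wasserstein distance satisfies the triangle inequality. Throughout, $\boldsymbol\xi$ is a fresh standard Gaussian vector.

*Step 1: Quantization.* Set

$$\epsilon=(KM)^{-1/2},\qquad a=\sqrt{T\kappa/M},\qquad a_j=2^{-j}a.$$

Then $\epsilon^2\le a\le1$. Let $J$ be the least integer with $a_J<\epsilon^2$, so that $1\le J\le c\kappa$.

Round the real and imaginary parts of every entry of $\mathbf u_k$ toward zero to multiples of $\epsilon$. A rounded block has *level* $0$ if its squared norm exceeds $a_0$, and level $j\ge1$ if its squared norm lies in $(a_j,a_{j-1}]$. Every nonzero rounded block has a level in $\{0,\dots,J\}$.

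Let $\mathbf u_k^j$ consist of the rounded blocks of level $j$, with zeros elsewhere, and put $\mathbf u_k^{\le j}=\sum_{i\le j}\mathbf u_k^i$. The expected number of blocks of level at most $j$, counted over all relays, is at most $n/a_j$. Lemma 5 in Appendix B gives

$$\sum_kH(\mathbf u_k^{\le j})\le cT\kappa n/a_j.\tag{11}$$

Let $\boldsymbol\Sigma_m^j$ be the block-diagonal matrix with $i$th block $\sum_kP_{m,k}\mathbf u_k^j[i]\mathbf u_k^j[i]^H$. Define

$$\overline{\boldsymbol\Sigma}{}_m^j=\mathbb E[\boldsymbol\Sigma_m^j|S],\qquad\boldsymbol\mu_m^j=\mathbb E\Big[\sum_k\mathbf b_{m,k}\circ(\mathbf u_k-\mathbf u_k^{\le j})\,\Big|\,S\Big],$$

$$\mathbf x_m^{(j)}=\sum_k\mathbf b_{m,k}\circ\mathbf u_k^{\le j}+\boldsymbol\mu_m^j+\Big(\sum_{i>j}\overline{\boldsymbol\Sigma}{}_m^i\Big)^{1/2}\boldsymbol\xi.$$

In $\mathbf x_m^{(j)}$, the levels above $j$, which hold the weaker blocks, have been replaced by a conditionally Gaussian vector. The difference $\mathbf x_m-\mathbf x_m^{(J)}$ is a sum of conditionally independent, centered rounding errors. Hence

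$$d(\mathbf x_m,\mathbf x_m^{(J)})^2\le2\overline PK\epsilon^2n=2\overline Pn/M.\tag{12}$$

*Step 2: Replacing one level.* Fix $m$ and $j\ge1$, and work conditionally on $S$. Let $Z_k$ consist of $\mathbf u_k^{\le j}$ and the coefficients of $\mathbf f_{m,k}$ on blocks of level less than $j$. Consider the coefficients of $\mathbf f_{m,k}$ on blocks of level $j$, one per block. By the chain rule, the divergence of their law given $Z_k$ from the standard Gaussian law has expectation at most

$$I_{m,k}=I(\mathbf f_{m,k};\mathbf u_k^{\le j}|S).$$

By Talagrand's inequality (B1), we can couple these coefficients to variables that are independent $\mathcal{CN}(0,1)$ given $Z_k$, at expected total squared distance at most $I_{m,k}$. Do this independently for each $k$. Let $\mathbf g_k$ be the blockwise constant vector formed by the new coefficients.

The errors $\mathbf e_k=\sqrt{P_{m,k}}(\mathbf f_{m,k}-\mathbf g_k)\circ\mathbf u_k^j$ are independent given $S$, and $\mathbb E\|\mathbf e_k\|^2\le\overline Pa_{j-1}I_{m,k}$. Their conditional means sum to $\boldsymbol\mu_m^{j-1}-\boldsymbol\mu_m^j$, because $\mathbf g_k$ is centered given $Z_k$. Therefore

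$$\mathbb E\Big\|\sum_k\mathbf e_k-(\boldsymbol\mu_m^{j-1}-\boldsymbol\mu_m^j)\Big\|^2\le\overline Pa_{j-1}\sum_kI_{m,k}.$$

Given $S$ and all the $Z_k$, the vector $\sum_k\sqrt{P_{m,k}}\,\mathbf g_k\circ\mathbf u_k^j$ is centered Gaussian with covariance $\boldsymbol\Sigma_m^j$. It can thus be written as $(\boldsymbol\Sigma_m^j)^{1/2}\boldsymbol\xi'$, with $\boldsymbol\xi'$ standard Gaussian and independent of $S$, the $Z_k$, and $\boldsymbol\xi$. Lemma 6, applied to each block, shows that replacing $\boldsymbol\Sigma_m^j$ by $\overline{\boldsymbol\Sigma}{}_m^j$ causes a mean squared error of at most $\overline Pa_{j-1}n$.

The $Z_k$ determine $\sum_k\mathbf b_{m,k}\circ\mathbf u_k^{\le j-1}$. After both replacements, we therefore have a vector with the conditional law of $\mathbf x_m^{(j-1)}$. Thus

$$d(\mathbf x_m^{(j)},\mathbf x_m^{(j-1)})^2\le2\overline Pa_{j-1}\Big(\sum_kI_{m,k}+n\Big).$$

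The vectors $\mathbf f_{1,k},\dots,\mathbf f_{M,k}$ are independent given $S$, so (A1) gives $\sum_mI_{m,k}\le H(\mathbf u_k^{\le j})$. By (11),

$$\sum_md(\mathbf x_m^{(j)},\mathbf x_m^{(j-1)})^2\le cn(T\kappa+Ma_{j-1}).$$

Take square roots, sum over $j$, and include (12). Minkowski's inequality yields

$$\sum_md(\mathbf x_m,\mathbf x_m^{(0)})^2\le cn(T\kappa^3+Ma).\tag{13}$$

*Step 3: A common description.* We approximate the three terms of $\mathbf x_m^{(0)}$ using variables $G_1,G_2,G_3$ that do not depend on $m$ and are independent given $S$.

Let $G_1=(\Theta,(\mathbf u_k^0)_k)$. It determines the first term. Since $\Theta$ is independent of $S$, (11) gives $I(W;G_1|Q)\le cT\kappa n/a$.

Next, take a conditionally independent copy of $(\mathbf u_k)$ given $S$. Keep each rounded block $\mathbf v$ of level at least $1$ with probability $\|\mathbf v\|^2/a$, independently, and replace all other blocks by zero. Call the result $G_2$. The expected number of kept blocks is at most $n/a$, so Lemma 5 gives $H(G_2)\le cT\kappa n/a$.

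Form a block-diagonal matrix $\hat{\boldsymbol\Sigma}_m$ by adding $aP_{m,k}\mathbf v\mathbf v^H/\|\mathbf v\|^2$, in the corresponding position, for each kept block $\mathbf v$ of each relay $k$. Its conditional mean is $\sum_{j\ge1}\overline{\boldsymbol\Sigma}{}_m^j$. By Lemma 6, using $\hat{\boldsymbol\Sigma}_m$ in the third term causes a mean squared error of at most $\overline Pan$.

Finally, the family $(\mathbf u_k-\mathbf u_k^0)$ is local, because the rounding was toward zero. Lemma 1 with $L=\lceil\sqrt N\rceil$ supplies $G_3=(U_m)_m$ and estimates $\hat{\boldsymbol\mu}_m$ of $\boldsymbol\mu_m^0$. Both $I(W;G_3|Q)$ and the total estimation error are at most $cn\sqrt N$. This is the only use of (H).

Put $G=(G_1,G_2,G_3)$ and

$$\hat{\mathbf x}_m=\sum_k\mathbf b_{m,k}\circ\mathbf u_k^0+\hat{\boldsymbol\mu}_m+\hat{\boldsymbol\Sigma}_m^{1/2}\boldsymbol\xi.$$

From (13) and (A2), we obtain

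$$\sum_md(\mathbf x_m,\hat{\mathbf x}_m)^2\le cn(T\kappa^3+Ma+\sqrt N),\qquad I(W;G|Q)\le cn(T\kappa/a+\sqrt N).\tag{14}$$

*Step 4: Summing over the destinations.* Apply Lemma 3 in Appendix A to a coupling of $\mathbf x_m$ and $\hat{\mathbf x}_m$ given $S$. Since $\hat{\mathbf x}_m$ is a function of $(Q,G)$ and independent noise,

$$I(W_m;Q,\mathbf x_m+\mathbf w)\le I(W_m;Q,G)+8\,d(\mathbf x_m,\hat{\mathbf x}_m)^2.$$

By (A1), $\sum_mI(W_m;Q,G)\le I(W;Q)+I(W;G|Q)$. The proposition follows from (14), because $T\kappa/a=Ma=\sqrt{TM\kappa}$ and $T\kappa^3\le\sqrt{TM\kappa^3}$. ∎

### B. Destinations With Global CSI

We now reduce the general case to Proposition 1. In this subsection, $\mathbf t_k$ denotes the truncated signal $\mathbf t'_k$ of Section III-D.

**Proposition 2.** *There exist an admissible $Q$ with $I(W;Q)\le cn\kappa M^{2/3}$ and a local family $(\mathbf u_k)$ such that*

$$\mathcal I'\le\sum_mI\Big(W_m;Q,\sum_k\mathbf b_{m,k}\circ\mathbf u_k+\mathbf w\Big)+cn\kappa M^{2/3}+\frac c{M^{1/3}}\sum_mH(W_m),$$

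*where $\mathbf w\sim\mathcal{CN}(0,\mathbf I/4)$ is independent noise.*

*Proof.* Put $\lambda=M^{1/3}$, $\Gamma=\kappa M^{1/3}$, and $\rho=8\overline P\kappa$.

*Step 1: Choosing the side information.* For $\gamma\ge0$, let $\omega_k^\gamma=(\theta_k,\sqrt\gamma\,\mathbf t_k+\boldsymbol\nu_k)$, where the $\boldsymbol\nu_k$ are fresh independent standard Gaussian vectors. For admissible $Q$, independent of these vectors, define

$$\Lambda(Q,\gamma)=\sum_kI(W;\omega_k^\gamma|Q),\qquad\Delta(Q,\gamma)=\sum_k\mathrm{mmse}(\mathbf t_k|\omega_k^\gamma,Q),$$

$$\Phi(Q,\gamma)=I(W;Q)+\lambda\big[\gamma n+\Lambda(Q,\gamma)+\Gamma\Delta(Q,\gamma)\big].$$

Choose $(Q,\gamma)$ so that $\Phi(Q,\gamma)\le\inf\Phi+n$, and write $\omega_k=\omega_k^\gamma$. For constant $Q$ and $\gamma=0$, the value of $\Phi$ is at most $\lambda\Gamma n$. Hence

$$I(W;Q)\le(\lambda\Gamma+1)n,\qquad\gamma\le\Gamma+1.\tag{15}$$

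Let $V$ be any random variable such that $(Q,V)$ is admissible, and let $\eta\ge0$. Observing $\omega_k^{\gamma+\eta}$ is statistically equivalent to observing $\omega_k$ together with a second Gaussian observation of $\mathbf t_k$ at signal-to-noise ratio $\eta$. Also, $\omega_k$ is independent of $(Q,V)$ given $W$. The chain rule and (A3) therefore give

$$\Lambda((Q,V),\gamma+\eta)\le\Lambda(Q,\gamma)-\sum_kI(V;\omega_k|Q)+\eta n.$$

Now use $\Phi((Q,V),\gamma+\eta)\ge\Phi(Q,\gamma)-n$, first with $\eta=0$ and then with $\eta=\rho$. Since additional observations cannot increase $\Delta$, we obtain

$$\sum_kI(V;\omega_k|Q)\le\frac{I(W;V|Q)+n}{\lambda},\tag{16}$$

$$\Delta(Q,\gamma)-\Delta((Q,V),\gamma+\rho)\le\frac{I(W;V|Q)+n}{\lambda\Gamma}+\frac{2\rho n}{\Gamma}.\tag{17}$$

*Step 2: Subtracting the predictable part.* Set

$$\hat{\mathbf t}_k=\mathbb E[\mathbf t_k|\omega_k,Q],\qquad\mathbf u_k=\mathbf t_k-\hat{\mathbf t}_k.$$

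Both vectors vanish outside the good blocks, and $\mathbb E\|\hat{\mathbf t}_k\|^2+\mathbb E\|\mathbf u_k\|^2=\mathbb E\|\mathbf t_k\|^2$. For $m\notin\mathcal B_k$, changing the sign of $\mathbf f_{m,k}$ preserves the joint distribution and fixes $\mathbf t_k$, $\boldsymbol\nu_k$, and $Q$. We may therefore take $\hat{\mathbf t}_k$ invariant under these changes, so $(\mathbf u_k)$ is local.

Fix $m$. Split the noise in $\mathbf y'_m$ into independent parts $\mathbf n_0,\mathbf n_1,\mathbf n_2$ with variances $1/4,1/8,1/8$. Then $\mathbf y'_m=\mathbf p+\mathbf q$, where

$$\mathbf p=\sum_k\mathbf b_{m,k}\circ\hat{\mathbf t}_k+\mathbf n_0,\qquad\mathbf q=\sum_k\mathbf b_{m,k}\circ\mathbf u_k+\mathbf n_1+\mathbf n_2.$$

Let $\Omega=(\omega_k)_k$. The pair $(\Theta,\mathbf p)$ is a function of $(Q,\Omega)$ and independent noise. By the chain rule,

$$\begin{aligned}I(W_m;\mathbf y'_m,\Theta)&\le I(W_m;Q,\Theta,\mathbf p)+I(W_m,\Theta,\mathbf p;\mathbf q|Q)\\&\le I(W_m;Q,\Omega)+I(W_m;Q,\mathbf q)+I(\Theta,\mathbf p;\mathbf q|Q,W_m).\end{aligned}\tag{18}$$

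By (A1), (A3), and (15), the first terms on the last line sum over $m$ to at most $I(W;Q)+\gamma n\le cn\kappa M^{2/3}$. The second terms are those in the statement of the proposition. It remains to bound the third.

*Step 3: Revealing the relays one at a time.* For a set $\mathcal A$ of relays, put

$$X_{\mathcal A}=\Big((\theta_l)_{l\in\mathcal A},\ \sum_{l\in\mathcal A}\mathbf b_{m,l}\circ\hat{\mathbf t}_l+\mathbf n_0\Big).$$

The full set gives $(\Theta,\mathbf p)$, while $X_\varnothing$ is independent of $(\mathbf q,Q,W)$. For $k\notin\mathcal A$, the variable $X_{\mathcal A\cup\{k\}}$ is a function of $(X_{\mathcal A},\omega_k,Q)$. Adding $k$ to $\mathcal A$ thus increases $I(X_{\mathcal A};\mathbf q|Q,W_m)$ by at most

$$g_k(\mathcal A)=I(\omega_k;\mathbf q|X_{\mathcal A},Q,W_m).$$

Give the relays independent arrival times, uniform on $[0,1]$, and add them in order of arrival. Let $\mathcal A(s)$ be the set that has arrived before time $s$. Averaging over the arrival times gives

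$$I(\Theta,\mathbf p;\mathbf q|Q,W_m)\le\int_0^1\mathbb E\sum_kg_k(\mathcal A(s)\setminus\{k\})\,ds\le\max_{\mathcal A}\sum_kg_k(\mathcal A\setminus\{k\}).\tag{19}$$

Fix a maximizing set $\mathcal A$, and define

$$V_k=\Big(W_m,\ X_{\mathcal A\setminus\{k\}},\ \sum_{l\ne k}\mathbf b_{m,l}\circ\mathbf u_l+\mathbf n_1\Big).$$

The vector $\mathbf q$ is the sum of the last component of $V_k$ and $\mathbf b_{m,k}\circ\mathbf u_k+\mathbf n_2$. Therefore

$$g_k(\mathcal A\setminus\{k\})\le I(\omega_k;V_k|Q)+I(\omega_k,V_k,Q;\,\mathbf b_{m,k}\circ\mathbf u_k+\mathbf n_2).$$

On good blocks, $8|b_{m,k}|^2\le\rho$. Apply Lemma 4 to the last term, and note that $\hat{\mathbf t}_k$ is known given $(\omega_k,Q)$. This gives

$$\begin{aligned}g_k(\mathcal A\setminus\{k\})\le{}&I(\omega_k;V_k|Q)\\&+\rho\big[\mathrm{mmse}(\mathbf t_k|\omega_k,Q)-\mathrm{mmse}(\mathbf t_k|\omega_k^{\gamma+\rho},Q,V_k)\big].\end{aligned}\tag{20}$$

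*Step 4: One variable that simulates every $V_k$.* Keep $(W,Q)$, and generate an independent copy of all fading and noise, marked by primes. Form the vectors

$$\mathbf v_l=\big(1_{\{l\in\mathcal A\}}\,\mathbf b'_{m,l}\circ\hat{\mathbf t}'_l,\ \ \mathbf b'_{m,l}\circ\mathbf u'_l\big)\in\mathbb C^{2n}.$$

Let $\boldsymbol\zeta_0,\dots,\boldsymbol\zeta_K$ be independent Gaussian noise vectors, with variance $1/8$ in the first $n$ coordinates and $1/16$ in the last $n$. Define

$$V=\Big(W_m,\ \Theta',\ \sum_l\mathbf v_l+\boldsymbol\zeta_0,\ (\mathbf v_l+\boldsymbol\zeta_l)_{l=1}^K\Big).$$

The pair $(Q,V)$ is admissible. Subtracting $\mathbf v_k+\boldsymbol\zeta_k$ from the noisy sum removes relay $k$ and leaves noise variances $1/4$ and $1/8$. Thus some function of $V$ has the same law as $V_k$ given $(W,Q)$.

Given $(W,Q)$, both $V$ and $V_k$ are independent of the variables of the original relay $k$. By data processing, (20) remains valid with $V$ in place of $V_k$.

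By (9), we have $\sum_l\mathbb E\|\mathbf v_l\|^2\le\overline P\kappa n$, and hence $\mathbb E\|\sum_l\mathbf v_l\|^2\le K\overline P\kappa n$. Since $\Theta'$ is independent of $(W,Q)$, (A3) gives

$$I(W;V|Q)\le H(W_m)+2n\ln(1+8K\overline P\kappa)+16\overline P\kappa n\le H(W_m)+c\kappa n.$$

Sum (20) over $k$, and use (16), (17), and (19). We obtain

$$I(\Theta,\mathbf p;\mathbf q|Q,W_m)\le\Big(1+\frac\rho\Gamma\Big)\frac{H(W_m)+c\kappa n}{\lambda}+\frac{2\rho^2n}{\Gamma}\le c\,\frac{H(W_m)+\kappa n}{M^{1/3}}.$$

Inserting this into (18) and summing over $m$ completes the proof. ∎

### C. Proof of the Upper Bounds in Theorem 2

Since $N\le M^2$, we have $K\le M^3$ and $\kappa\le20\ln M$. If $T\kappa^3>M$, both (5) and (6) follow from Theorem 1. Assume therefore that $T\kappa^3\le M$.

To prove (5), apply Proposition 1 to the original relay signals, with $Q$ constant. Reducing the noise variance from $1$ to $1/4$ can only increase the mutual information. The claim follows from (3) with $\Theta$ omitted.

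To prove (6), consider a protocol with error probabilities at most $1/2$. By (3) and (10), $\sum_mH(W_m)\le cnM$. Lemma 2, Proposition 2, and Proposition 1 then give

$$\mathcal I\le cn\big(\sqrt N+\sqrt{TM\kappa^3}+\kappa M^{2/3}\big).$$

Substitute this into (3), divide by $2nM$, and let $n\to\infty$. ∎

## V. Conclusion

When relays know only their own channels and the coherence time is fixed, decoupling $M$ pairs requires on the order of $M^2$ relays, whatever the codes and the relay operations. With one forward channel per relay, it requires on the order of $M^3$ under (H). Above these thresholds, matched filtering is optimal up to a constant per pair. Below them, in the range of Corollary 1, matched filtering with time sharing is optimal up to a constant factor.

Three questions remain open. For coherence times of order $M/\ln^3M$ or more, including quasi-static fading, we prove only the constant-gap bound, and not that the capacity vanishes for $N=o(M^2)$. With global CSI at the destinations, we do not determine the order of the capacity for $N<M^{4/3}\ln^2M$. Finally, for $B<M$, we do not know whether Theorem 2 holds without (H).

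## Appendix A. Information Inequalities

We use three standard facts, also in conditional form. If $X_1,\dots,X_r$ are independent, then

$$\sum_iI(X_i;V)\le I(X_1,\dots,X_r;V).\tag{A1}$$

If $V_1,\dots,V_r$ are independent given $X$, then

$$I(X;V_1,\dots,V_r)\le\sum_iI(X;V_i).\tag{A2}$$

If $\mathbf w\sim\mathcal{CN}(0,\sigma^2\mathbf I_n)$ is independent of $(U,V,\mathbf x)$, then

$$I(U;\mathbf x+\mathbf w|V)\le n\ln\Big(1+\frac{\mathbb E\|\mathbf x\|^2}{n\sigma^2}\Big)\le\frac{\mathbb E\|\mathbf x\|^2}{\sigma^2}.\tag{A3}$$

**Lemma 3.** *Let $\mathbf w=\mathbf w'+\mathbf w''$, where $\mathbf w',\mathbf w''$ are independent $\mathcal{CN}(0,\sigma^2\mathbf I/2)$ vectors, independent of $(U,V,\mathbf x,\mathbf e)$. Then*

$$I(U;V,\mathbf x+\mathbf e+\mathbf w)\le I(U;V,\mathbf x+\mathbf w')+I(\mathbf e;\mathbf e+\mathbf w''|V).$$

*The last term is at most $2\mathbb E\|\mathbf e\|^2/\sigma^2$.*

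*Proof.* Reveal $\mathbf x+\mathbf w'$ and $\mathbf e+\mathbf w''$ separately. The information added by the second vector is at most $I(U,\mathbf x,\mathbf w',\mathbf e;\mathbf e+\mathbf w''|V)$, which equals $I(\mathbf e;\mathbf e+\mathbf w''|V)$. Now use (A3). ∎

**Lemma 4.** *Let $\mathbb E\|\mathbf u\|^2<\infty$, and let $\mathbf g$ be a function of $U$ with $|g(\tau)|^2\le\rho$ for all $\tau$. If $\boldsymbol\nu$ is standard Gaussian and independent of $(U,\mathbf u)$, then*

$$I(U;\mathbf g\circ\mathbf u+\boldsymbol\nu)\le\rho\big[\mathbb E\|\mathbf u\|^2-\mathrm{mmse}(\mathbf u|U,\sqrt\rho\,\mathbf u+\boldsymbol\nu)\big].$$

*Proof.* The left side is at most $\mathbb E\,D(P_{\mathbf g\circ\mathbf u+\boldsymbol\nu|U}\|P_{\boldsymbol\nu})$. Given $U$, consider the channel that multiplies entry $\tau$ by $g(\tau)/\sqrt\rho$ and adds Gaussian noise of variance $1-|g(\tau)|^2/\rho$. It preserves $P_{\boldsymbol\nu}$ and maps the law of $\sqrt\rho\,\mathbf u+\boldsymbol\nu$ to that of $\mathbf g\circ\mathbf u+\boldsymbol\nu$. By data processing, the divergence is at most

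$$\mathbb E\,D(P_{\sqrt\rho\,\mathbf u+\boldsymbol\nu|U}\|P_{\boldsymbol\nu})=\rho\,\mathbb E\|\mathbf u\|^2-I(\mathbf u;\sqrt\rho\,\mathbf u+\boldsymbol\nu|U).$$

The I-MMSE identity [16] states that the last mutual information equals $\int_0^\rho\mathrm{mmse}(\mathbf u|U,\sqrt s\,\mathbf u+\boldsymbol\nu)\,ds$. The integrand is nonincreasing, which proves the claim. ∎

## Appendix B. Tools for the Gaussian Approximation

Talagrand's inequality [14], in complex normalization, states that every probability measure $P$ on $\mathbb C^r$ has a coupling $(\mathbf x,\mathbf g)$ with $\mathcal{CN}(0,\mathbf I)$ such that

$$\mathbb E\|\mathbf x-\mathbf g\|^2\le D(P\,\|\,\mathcal{CN}(0,\mathbf I)).\tag{B1}$$

**Lemma 5.** *Let $\mathbf v_1,\dots,\mathbf v_K\in\mathbb C^n$ be random vectors whose real and imaginary parts are multiples of $\epsilon=(KM)^{-1/2}$, with $\sum_k\mathbb E\|\mathbf v_k\|^2\le n$. If the expected total number of nonzero blocks is at most $\ell$, then*

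$$\sum_kH(\mathbf v_k)\le cT\kappa\ell+2n.$$

*Proof.* Summing over all possible blocks $\mathbf v$ gives

$$\sum_{\mathbf v}e^{-\|\mathbf v\|^2}\le(1+\sqrt\pi/\epsilon)^{2T}\le(9KM)^T.$$

Put $\beta=T\ln(9KM)+\ln K\le cT\kappa$. The weights $\exp(-\beta1_{\{\mathbf v\ne0\}}-\|\mathbf v\|^2)$ sum to at most $1+1/K$. By Gibbs' inequality, a random block $\mathbf v$ has entropy at most $\beta\,\mathbb P(\mathbf v\ne0)+\mathbb E\|\mathbf v\|^2+1/K$. Sum this over the $Kn/T$ blocks. ∎

**Lemma 6.** *Let $\mathbf A_1,\dots,\mathbf A_K$ be independent positive semidefinite $T\times T$ random matrices with spectral norm at most $\alpha$. Put $\mathbf A=\sum_k\mathbf A_k$ and $\overline{\mathbf A}=\mathbb E\mathbf A$. Then*

$$\mathbb E\|\mathbf A^{1/2}-\overline{\mathbf A}{}^{1/2}\|_F^2\le\alpha T.$$

*Proof.* Every $\mathbf A_k$ vanishes almost surely on the kernel of $\overline{\mathbf A}$, so we may assume that $\overline{\mathbf A}$ is invertible. With $\mathbf D=\mathbf A^{1/2}-\overline{\mathbf A}{}^{1/2}$, we have

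$$\mathbf A-\overline{\mathbf A}=\mathbf A^{1/2}\mathbf D+\mathbf D\overline{\mathbf A}{}^{1/2}.$$

Use an eigenbasis of $\mathbf A$ on the left and one of $\overline{\mathbf A}$ on the right, with eigenvalues $\lambda_i$ and $\overline\lambda_j$. The entries of $(\mathbf A-\overline{\mathbf A})\overline{\mathbf A}{}^{-1/2}$ are then $(1+(\lambda_i/\overline\lambda_j)^{1/2})D_{ij}$. Independence and $\mathbf A_k^2\preceq\alpha\mathbf A_k$ now give

$$\mathbb E\|\mathbf D\|_F^2\le\operatorname{tr}\big(\mathbb E[(\mathbf A-\overline{\mathbf A})^2]\,\overline{\mathbf A}{}^{-1}\big)\le\sum_k\operatorname{tr}\big(\mathbb E[\mathbf A_k^2]\,\overline{\mathbf A}{}^{-1}\big)\le\alpha T.\qquad∎$$

## Appendix C. Proof of Lemma 2

The first condition in (9) fails with probability at most $Me^{-\kappa}$. Since $\mathbb Ee^{|f|^2/2}=2$, the second fails with probability at most $2^Me^{-M-\kappa}\le e^{-\kappa}$.

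Fix $m$. Let $\chi_k(\tau)$ indicate that time $\tau$ lies in a block that is not good for relay $k$, and put

$$A(\tau)=\sum_k|b_{m,k}(\tau)|^2\chi_k(\tau).$$

The Cauchy–Schwarz inequality and $\mathbb E|f|^4=2$ give

$$\mathbb EA(\tau)\le\overline PK\sqrt{4Me^{-\kappa}}\le2\overline P/M^2.$$

The vector $\mathbf e=\sum_k\mathbf b_{m,k}\circ(\mathbf t_k-\mathbf t'_k)$ satisfies $|e(\tau)|^2\le A(\tau)\sum_k|t_k(\tau)|^2$, and $A(\tau)$ is a function of $\Theta$. Apply Lemma 3 with $V=\Theta$. Bound its last term symbol by symbol, using (A3) conditionally on $\Theta$ and $\ln(1+x)\le\sqrt x$. This yields

$$\begin{aligned}I(W_m;\mathbf y_m,\Theta)-I(W_m;\mathbf y'_m,\Theta)&\le\sum_\tau\mathbb E\Big(2A(\tau)\sum_k\mathbb E\big[|t_k(\tau)|^2\,\big|\,\Theta\big]\Big)^{1/2}\\&\le\Big(2n\sum_\tau\mathbb EA(\tau)\Big)^{1/2}\le\frac{2n\sqrt{\overline P}}{M}.\end{aligned}$$

Summing over $m$ proves the lemma. ∎
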